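\documentclass[a4paper,prl,twocolumn,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-locality in an entanglement swapping network down to the separability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The independence of the sources in a quantum network makes non-locality easier to detect. In entanglement swapping it lowers the required end-to-end visibility from $1/\sqrt2$ to $1/2$, an advantage that has been observed with photons. The swapped state, however, stays entangled down to visibility $1/3$. Here we close this gap. We derive a Bell inequality for chains of four or more sources, with four settings at each end and one fixed Bell-state measurement at each inner station. For Bell-diagonal qubit sources it is violated whenever the swapped state is entangled, and in every other case we give a classical model for all measurements at the ends. The critical visibility is therefore exactly $1/3$, a value that two sources cannot reach with projective measurements. We also characterize arbitrarily long chains of generic Bell-diagonal sources in any dimension. Entanglement of the swapped state is again sufficient for non-locality, but for qutrits it is no longer necessary.
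\end{abstract}

\maketitle

Bell's theorem \cite{Bell} allows distant observers to rule out a classical account of their data without trusting their devices. Entanglement is needed for this, but it is not enough \cite{Werner}. A singlet mixed with white noise, known as a Werner state, is entangled for visibility $V>1/3$, yet it violates the CHSH inequality \cite{CHSH} only for $V>1/\sqrt2$. It has a \textit{local hidden variable} (LHV) model for all projective measurements when $V\le0.6875$ \cite{Designolle}, and for $V\le1/2$ it is not even steerable, whatever measurements are used \cite{Zhang,Renner}.

Networks offer a way into this region. In an entanglement swapping chain \cite{Zukowski}, the basic element of a quantum repeater, $n$ independent sources are linked by Bell-state measurements, and a classical explanation should use $n$ independent hidden variables. For $n=2$, Branciard \textit{et al.} \cite{BGP,BRGP} showed that no such explanation exists when the swapped state has $V>1/2$. Their bilocality inequality was violated by Carvacho \textit{et al.} \cite{Carvacho} and by Saunders \textit{et al.} \cite{Saunders}, also with swapped states too noisy for CHSH. Its extension to longer chains has the same threshold \cite{Mukherjee,Kundu}. Many further network inequalities have since been found \cite{Review,Kumar,Michalski}, but to our knowledge $1/2$ has remained the best value for a chain whose inner stations perform a fixed Bell-state measurement. Lower values are known for modified experiments. One may trust some of the devices \cite{Jones,Sarkar}. One may also replace the swapping by randomly chosen product measurements, as Rosset \textit{et al.} \cite{Rosset} did to obtain a violation when the product of the source visibilities exceeds $2^{-n/2}$. Neither approach decides when an untrusted repeater, in its normal operation, can be simulated classically.

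In this paper we answer that question exactly for chains of $n\ge4$ Bell-diagonal qubit sources: a classical model exists if and only if the swapped state is separable. The effect reported in Ref.~\cite{Carvacho} thus extends to every entangled swapped state of this family, and no further. We then treat shorter chains and higher dimensions. Our results are analytical, and the proofs not given in the text are in the Methods.

We begin with the scenario. Alice and Charlie sit at the ends of the chain, choose settings $x$ and $z$, and obtain outcomes $a$ and $c$. Between them are $n-1$ stations with no input. Station $k$ is fed by sources $k$ and $k+1$ and outputs $b_k$. With $\mathbf b=(b_1,\dots,b_{n-1})$, an \textit{$n$-local model} is a decomposition
\begin{multline}
\label{nlocal}
p(a,\mathbf b,c|x,z)=\E\Big[p(a|x,\lambda_1)\,p(c|z,\lambda_n)\\
\times\prod_{k=1}^{n-1}p(b_k|\lambda_k,\lambda_{k+1})\Big],
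\end{multline}
where $\E$ averages over independent variables $\lambda_1,\dots,\lambda_n$. Dropping their independence gives back the LHV models. We call a quantum chain $n$-local if \eqref{nlocal} can be satisfied for every finite list of generalized measurements (POVMs) at the ends, and non-local otherwise.

A Bell-state measurement on two qubits is a joint measurement of the three products of Pauli matrices $\sigma_i\otimes\sigma_i$. We therefore label its four outcomes by triples of signs $(b_k^1,b_k^2,b_k^3)$ with $b_k^1b_k^2b_k^3=-1$, and put $B^i=\prod_kb_k^i$. For source states $\varrho_k$ define
\begin{equation}
t_i=\prod_{k=1}^n\tr(\varrho_k\,\sigma_i\otimes\sigma_i),\qquad \|t\|_1=\sum_{i=1}^3|t_i|.
\end{equation}
If the sources are Bell-diagonal, $\mathbf b$ is uniformly distributed and leaves Alice and Charlie in the state
\begin{equation}
\label{swapped}
\varrho_{\mathbf b}=\frac14\Big(\id+\sum_it_iB^i\,\sigma_i\otimes\sigma_i\Big).
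\end{equation}
It is separable if and only if $\|t\|_1\le1$ \cite{Horodecki}. Werner sources of visibilities $v_k$ give $|t_i|=V=\prod_kv_k$.

In our test, Alice and Charlie have four settings each, with outcomes $A_x,C_z=\pm1$. We label the settings by the vertices of the tetrahedron $\T=\{x\in\{\pm1\}^3:x_1x_2x_3=1\}$ and define
\begin{equation}
A^0=\frac14\sum_{x\in\T}A_x,\qquad A^i=\frac14\sum_{x\in\T}x_iA_x,
\end{equation}
and likewise $C^0$ and $C^i$. The measured quantities are the biases $\av{A^0}$, $\av{C^0}$ and the three correlators
\begin{equation}
I_i=\av{A^iB^iC^i}=\frac1{16}\sum_{x,z\in\T}x_iz_i\av{A_xB^iC_z}.
\end{equation}

\textbf{Result 1.} \textit{For $n\ge4$, every $n$-local model obeys}
\begin{equation}
\label{ineq}
\mathcal B=\sum_{i=1}^3\sqrt{|I_i|}\le\sqrt{\big(1+|\av{A^0}|\big)\big(1+|\av{C^0}|\big)}.
\end{equation}

The square-root form comes from Ref.~\cite{BRGP}. The combinations $A^i$ are those of Gisin's elegant Bell inequality \cite{Elegant}, which has been carried over to networks before \cite{Star}. The new ingredient is the bound. The usual argument gives only $\mathcal B\le3/2$, because $\sum_i|A^i|=3/2$ when three of the four values $A_x$ agree. However, the product of a station's three signs is fixed. If the station aligns its signs with the $A^i$ when three of Alice's values are $+1$, it cannot also do so when three are $-1$. Any gain over $1$ must then be paid for with a bias in Alice's outcomes. With $n\ge4$ this restriction acts at both ends at once.

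To violate \eqref{ineq}, let Alice and Charlie measure
\begin{equation}
\label{settings}
A_x=\sum_ix_im_i\sigma_i,\qquad C_z=\sum_iz_im_i\sigma_i,
\end{equation}
where $m$ is the unit vector with $m_i^2=|t_i|/\|t\|_1$ (we assume $t\neq0$). As operators, $A^0=C^0=0$ and $A^i=C^i=m_i\sigma_i$. Moreover, $B^i$ is the product of $\sigma_i$ over all inner qubits. Hence $I_i=m_i^2t_i$, the classical bound equals $1$, and
\begin{equation}
\label{quantum}
\mathcal B=\sqrt{|t_1|+|t_2|+|t_3|}.
\end{equation}
This holds for arbitrary two-qubit sources. The earlier criterion for the same chain is $|t_1|+|t_2|>1$, where $t_1,t_2$ are the two coefficients of largest modulus \cite{GisinMei,Kundu}. Equation \eqref{quantum} adds the third. For Bell-diagonal sources nothing more can be gained, since we construct an $n$-local model whenever $\|t\|_1\le1$.

\textbf{Result 2.} \textit{A chain of $n\ge4$ Bell-diagonal qubit sources is non-local if and only if its swapped state is entangled. In that case the settings \eqref{settings} violate \eqref{ineq}.}

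We now turn to specific kinds of noise. Werner sources give $\mathcal B=\sqrt{3V}$, in place of the value $\sqrt{2V}$ of the bilocality test. The critical visibility is exactly $1/3$. With four equal sources, the visibility required of each drops from $2^{-1/4}\approx0.84$ to $3^{-1/4}\approx0.76$. Partial distinguishability of the photons, the imperfection tuned in Ref.~\cite{Carvacho}, is also covered. Model it by flipping $b_k^1$ and $b_k^2$ together with probability $(1-p_k)/2$. This multiplies $t_1$ and $t_2$ in \eqref{swapped} by $P=\prod_kp_k$. The chain is then non-local exactly when $V(1+2P)>1$, while the earlier criterion requires $V(1+P)>1$.

Part of the advantage survives with three sources, the network proposed in Ref.~\cite{Carvacho} as the next experiment. Charlie keeps his settings. Alice uses six, $A^\pm_{ij}$ with $1\le i<j\le3$, as in the triple CHSH test of Ref.~\cite{Acin}. Put $D_{ij}=(A^+_{ij}+A^-_{ij})/2$, $D_{ji}=(A^+_{ij}-A^-_{ij})/2$ and $\tilde A^i=\frac13\sum_{j\ne i}D_{ij}$.

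\textbf{Result 3.} \textit{Every $3$-local model obeys
\begin{equation}
\label{ineq3}
\sum_{i=1}^3\sqrt{|\av{\tilde A^iB^iC^i}|}\le\sqrt{1+|\av{C^0}|},
\end{equation}
and three Werner sources violate this for $V>1/\sqrt6\approx0.408$. Two Werner sources with $V\le1/\sqrt6$ have a bilocal model for all projective measurements at the ends.}

The last statement improves the simulation for $V\le1/4$ of Ref.~\cite{BRGP}. It also shows that the length of the chain matters: one and the same swapped state can be simulable when it comes from two sources and non-local when it comes from four. Table~\ref{tab} collects the thresholds.

\begin{table}[t]
\caption{{\bf Critical end-to-end visibility} $V_n$ for $n$ Werner sources, fixed Bell-state measurements and arbitrary projective measurements at the ends. The last entry also holds for POVMs.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
Sources & Earlier tests \cite{BGP,BRGP,Mukherjee} & This work\\
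\hline
$2$ & $V_2\le1/2$ & $V_2\ge1/\sqrt6$\\
$3$ & $V_3\le1/2$ & $1/3\le V_3\le1/\sqrt6$\\
$n\ge4$ & $V_n\le1/2$ & $V_n=1/3$
\end{tabular}
\end{ruledtabular}
\end{table}

The violation of \eqref{ineq} relies entirely on the independence of the sources. Indeed, the data obtained from \eqref{swapped} and \eqref{settings} have an LHV model at every noise level. A common source draws $\mathbf b$ uniformly, an index $i$ with probability $m_i^2$, and two unbiased signs $s,s'$ whose product has mean $t_iB^i$. Alice outputs $sx_i$ and Charlie outputs $s'z_i$. Given $\mathbf b$, their outcomes are unbiased and have correlation $\sum_it_iB^im_i^2x_iz_i$, which is the quantum prediction. So no ordinary Bell inequality is violated.

Lastly, we ask how much of Result 2 is special to qubits. In dimension $d$, let $W_r=X^{r_1}Z^{r_2}$, $r\in G=\mathbb Z_d^2$, be the Weyl operators built from the shift $X$ and the clock $Z$. Let $U_r=W_r\otimes\overline W_r$, where the bar denotes complex conjugation. The $U_r$ commute, and their joint eigenbasis is the Bell basis. For Bell-diagonal sources, the swapped state is, up to a known local unitary,
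\begin{equation}
\label{qudit}
\varrho=\frac1{d^2}\sum_rt_rU_r^\dagger,\qquad t_r=\prod_k\tr(\varrho_kU_r).
\end{equation}
We call $\varrho$ a \textit{twirled product} if $\varrho=d^{-2}\sum_gU_g(\tau\otimes\tau')U_g^\dagger$ for a single pair of states $\tau,\tau'$. Equivalently,
\begin{equation}
\label{twirled}
t_r=\tr(\tau W_r)\tr(\tau'\overline W_r)\quad\text{for all }r.
\end{equation}
Twirled products form a compact set of separable states. We assume that $t_*=\min_r|t_r|>0$. This is the generic case, and it holds whenever each source has fidelity above $1/2$ with a Bell state.

\textbf{Result 4.} \textit{If $\varrho$ is a twirled product, the chain is $n$-local, whatever its length. Conversely, if the chain is $n$-local, there is a twirled product whose coefficients $t'_r$ satisfy
\begin{equation}
\label{rate}
\max_r|t_r-t'_r|\le\frac{32\,d^3\ln(1/t_*)}{t_*\,(n-1)}.
\end{equation}
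Hence, if $\varrho$ is not a twirled product, every sufficiently long chain that delivers $\varrho$ is non-local.}

In particular, this applies to every entangled $\varrho$ with $t_*>0$. For isotropic states, where $t_r=V$ for $r\neq0$, long chains are non-local for all $V>1/(d+1)$. We show that this limiting threshold is exact if and only if a Weyl-covariant symmetric informationally complete measurement (SIC) \cite{Renes} exists in dimension $d$. Such measurements are known explicitly in many dimensions, and Radchenko and Wheeler have announced an existence proof for all $d$ (see the account in Ref.~\cite{Varadarajan}).

Result 4 also bears on the closing suggestion of Ref.~\cite{Carvacho}, that a long chain could be non-local although its swapped state is separable. With fixed Bell-state measurements and Bell-diagonal qubit sources, Result 2 rules this out. For qutrits it does happen: in the Methods we give a separable $\varrho$ that is not a twirled product.

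In summary, a qubit repeater with three swapping stations and Bell-diagonal noise can display non-locality for exactly as long as it delivers entanglement. The test needs sixteen pairs of settings and leaves the inner stations untouched. It assumes independent sources and complete Bell-state measurements, and we have not analysed losses. We have not lowered the threshold of the two-source network itself, whose exact value lies between $1/\sqrt6$ and $1/2$ and remains open, as does that for three sources. It would also be useful to know whether a finite chain attains the limiting threshold when $d>2$.

\section*{Methods}

Private randomness can be absorbed into an adjacent source. In proving constraints on \eqref{nlocal} we therefore take all outputs to be functions of the $\lambda_k$.

\medskip
{\bf Proof of the inequalities}: We first prove a lemma. Let $A_x$, $x\in\T$, be random signs that are jointly independent of a random variable $\mu$. Let $\beta_1,\beta_2,\beta_3$ be random signs whose product is constant. They may depend in any way on $\mu$ and on the $A_x$. Then
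\begin{equation}
\label{lemma}
\sum_{i=1}^3\big|\E[\beta_iA^i\,|\,\mu]\big|\le1+|\av{A^0}|.
\end{equation}
To see this, note that $1+x\cdot y=4\delta_{xy}$ for $x,y\in\T$, so that
\begin{equation}
\label{inversion}
\sum_iy_iA^i=A_y-A^0\qquad(y\in\T).
\end{equation}
Fix $\mu$, and let $s_i$ be the sign of $\E[\beta_iA^i|\mu]$, with $s_i=1$ if it vanishes. The sign $\kappa=s_1s_2s_3\beta_1\beta_2\beta_3$ depends on $\mu$ only. The random vector $y_i=\kappa s_i\beta_i$ lies in $\T$, so \eqref{inversion} gives
\begin{equation*}
\sum_is_i\beta_iA^i=\kappa(A_y-A^0)\le1-\kappa A^0.
\end{equation*}
Averaging at fixed $\mu$ and using $\E[A^0|\mu]=\av{A^0}$ proves \eqref{lemma}.

For $n\ge4$, define
\begin{align*}
F_i(\lambda_2)&=\E[b_1^iA^i\,|\,\lambda_2],\\
H_i(\lambda_3)&=\E[b_3^i\cdots b_{n-1}^iC^i\,|\,\lambda_3].
\end{align*}
The first average runs over $\lambda_1$ and the second over $\lambda_4,\dots,\lambda_n$. By independence of the sources,
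\begin{equation*}
|I_i|=\big|\E[F_i(\lambda_2)\,b_2^i(\lambda_2,\lambda_3)\,H_i(\lambda_3)]\big|\le\E|F_i|\;\E|H_i|.
\end{equation*}
The Cauchy--Schwarz inequality now yields
\begin{equation*}
\mathcal B^2\le\Big(\E\sum_i|F_i|\Big)\Big(\E\sum_i|H_i|\Big).
\end{equation*}
Alice's outputs depend on $\lambda_1$, which is independent of $\lambda_2$. Charlie's depend on $\lambda_n$, which is independent of $\lambda_3$ because $n\ge4$. Each of the triples $(b_1^i)_i$ and $(b_3^i\cdots b_{n-1}^i)_i$ has constant product. Applying \eqref{lemma} to both factors proves \eqref{ineq}.

For $n=3$, set $H_i(\lambda_2)=\E[b_2^iC^i|\lambda_2]$. In the same way, $|\av{\tilde A^iB^iC^i}|\le\E|\tilde A^i|\,\E|H_i|$. Since $|D_{ij}|+|D_{ji}|=1$, we have $\sum_i|\tilde A^i|\le1$. Cauchy--Schwarz and \eqref{lemma} give \eqref{ineq3}. For the violation, take $A^\pm_{ij}=(\sigma_i\pm\sigma_j)/\sqrt2$ and $C_z=\sum_iz_i\sigma_i/\sqrt3$. Then $\tilde A^i=\sqrt2\,\sigma_i/3$, $C^i=\sigma_i/\sqrt3$ and $C^0=0$. The left side of \eqref{ineq3} equals $(\sqrt6\,V)^{1/2}$ and the right side equals $1$.

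\medskip
{\bf Classical model for separable swapped states}: Let $\|t\|_1\le1$. The vectors $u_i=\sqrt{|t_i|}$ and $u'_i=\mathrm{sgn}(t_i)\sqrt{|t_i|}$ lie in the Bloch ball. Source $k$ emits a uniformly random $g_k\in\T$, and station $k$ outputs $b_k^i=-g_k^ig_{k+1}^i$. Alice answers any POVM by applying the Born rule to the Bloch vector $(g_1^iu_i)_i$. Charlie does the same with $((-1)^{n-1}g_n^iu'_i)_i$.

The string $\mathbf b$ is then uniform and independent of $g_1$. Since $B^i=(-1)^{n-1}g_1^ig_n^i$, Charlie's vector equals $(B^ig_1^iu'_i)_i$. We average the product of the two states over $g_1$, using $\E g_1^i=0$ and $\E g_1^ig_1^j=\delta_{ij}$, and obtain exactly \eqref{swapped}. The model works for every $n\ge2$. Together with \eqref{ineq} and \eqref{quantum}, it proves Result 2.

\medskip
{\bf Bilocal model for two Werner sources}: For measurements along unit vectors $\alpha$ and $\gamma$, the distribution to be reproduced is
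\begin{equation}
\label{target}
p(a,b,c)=\frac1{16}\Big(1+acV\sum_ib^i\alpha_i\gamma_i\Big).
\end{equation}
The first source emits $s$, uniform on $\{\pm1\}^3$. The second emits $s'$, uniform on the twelve vectors with one entry $0$ and two entries $\pm1$. We claim that every unit vector $e$ satisfies
\begin{equation}
\label{support}
\E|e\cdot s|\ge1/\sqrt2,\qquad\E|e\cdot s'|\ge1/\sqrt3.
\end{equation}
By symmetry take $e_1\ge e_2\ge e_3\ge0$, and let $\Sigma=e_1+e_2+e_3$. If $e_1\ge e_2+e_3$, then $\E|e\cdot s|=e_1$ and $2e_1^2\ge1$. Otherwise $\E|e\cdot s|=\Sigma/2$, and $\Sigma^2-2=\sum_ie_i(\Sigma-2e_i)\ge0$. For the second source, $\E|e\cdot s'|=(2e_1+e_2)/3$, and $1\le e_1^2+2e_2^2$ gives
\begin{equation*}
(2e_1+e_2)^2-3\ge(e_1-e_2)(e_1+5e_2)\ge0.
\end{equation*}
This proves \eqref{support}.

The compact convex set $\{\E[f(s)s]:|f|\le1\}$ has support function $\E|e\cdot s|$, so it contains the ball of radius $1/\sqrt2$. Its analogue for $s'$ contains the ball of radius $1/\sqrt3$. For $V\le1/\sqrt6$ there are thus functions $f_\alpha,f'_\gamma$ with values in $[-1,1]$ such that
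\begin{equation*}
\E[f_\alpha(s)s]=\alpha/\sqrt2,\qquad\E[f'_\gamma(s')s']=\sqrt2\,V\gamma.
\end{equation*}
Replacing them by their odd parts preserves these equations. Alice and Charlie output signs with means $f_\alpha(s)$ and $f'_\gamma(s')$. The middle station outputs
\begin{equation*}
b^i=s_is'_i-s_js_ls'_js'_l,\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation*}
Exactly one of the two terms is non-zero, and $b^1b^2b^3=-1$.

By oddness, $\av a=\av c=\av{ac}=0$, and the second term of $b^i$ does not contribute to $\av{ab^ic}$. Hence $\av{ab^ic}=V\alpha_i\gamma_i$. Finally $\av{b^i}=\av{ab^i}=\av{b^ic}=0$, because $s_i$, $s_js_l$, $s'_i$ and $s'_js'_l$ have zero mean. These moments determine \eqref{target}, which completes the proof of Result 3.

\medskip
{\bf Chains in dimension $d$}: Define $\chi_r(g)$ by $W_g^\dagger W_rW_g=\chi_r(g)W_r$. As $r$ varies, $\chi_r$ runs through the characters of $G$. Station $k$ measures all the operators $\overline W_r\otimes W_r$, and we label its outcome $b_k\in G$ so that their eigenvalues are $\chi_r(b_k)$. Put $S=\sum_kb_k$.

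A Bell-diagonal source is $\varrho_k=d^{-2}\sum_r\tr(\varrho_kU_r)U_r^\dagger$, so $\tr(\varrho_k\,W_r\otimes\overline W_{r'})=0$ for $r\ne r'$. Take observables $M$ and $N$ at the ends, possibly complex-valued, and multiply them by one character of each $b_k$. The expectation factorizes over the sources. It vanishes unless all these characters coincide, in which case
\begin{equation}
\label{fourier}
\av{M\,\chi_r(S)\,N}=\frac{t_r}{d^2}\tr(MW_r^\dagger)\tr(N\overline W_r^{\,\dagger}).
\end{equation}
By Fourier inversion, $\mathbf b$ is uniform and heralds the state $(W_S^\dagger\otimes\id)\varrho(W_S\otimes\id)$, with $\varrho$ as in \eqref{qudit}. The same computation with Pauli matrices gives \eqref{swapped}.

Suppose that $\varrho$ is a twirled product. Let source $k$ emit a uniform $g_k\in G$, and let $b_k=g_{k+1}-g_k$. Alice applies the Born rule to $W_{g_1}\tau W_{g_1}^\dagger$, and Charlie to $\overline W_{g_n}\tau'\overline W_{g_n}^{\,\dagger}$. The string $\mathbf b$ is uniform and independent of $g_n$, and $g_1=g_n-S$. Averaging over $g_n$ gives the heralded state. This proves the first part of Result 4.

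\medskip
{\bf Proof of the converse bound}: Put $\epsilon=4\ln(1/t_*)/(n-1)$, so that the right side of \eqref{rate} is $8d^3\epsilon/t_*$. We may assume $4\epsilon\le t_*$, since otherwise the maximally mixed state satisfies \eqref{rate}.

Consider an $n$-local model for the following measurements. Alice measures each $W_r$ and reports an eigenvalue $h_r(\lambda_1)$. Charlie measures each $\overline W_r$ and reports $h'_r(\lambda_n)$. Since $W_{-r}$ is a phase times $W_r^\dagger$, the labels $r$ and $-r$ share one measurement, and $h_{-r}$ is the same phase times $\overline h_r$. Charlie follows the same convention. Both also measure the projectors onto a finite set $\Psi$ of pure states. We write $a_\psi\in\{0,1\}$ for Alice's outcome.

The first step is to find a station at which the model nearly splits in two. We use a rectangle test, in the spirit of linearity testing \cite{BLR}. Let $K_k^r:L^2(\lambda_{k+1})\to L^2(\lambda_k)$ be the integral operator with kernel $\chi_r(b_k(\lambda_k,\lambda_{k+1}))$. By \eqref{fourier},
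\begin{equation*}
t_*\le|t_r|=\big|\E[h_r\,K_1^r\cdots K_{n-1}^rh'_r]\big|\le\prod_k\|K_k^r\|.
\end{equation*}
By the inequality of arithmetic and geometric means, the average of $\|K_k^r\|^4$ over $k$ is at least $t_*^{4/(n-1)}\ge1-\epsilon$. So for some $k$ we have $d^{-2}\sum_r\|K_k^r\|^4\ge1-\epsilon$. Let $\mu$ and $\nu$ be independent copies of $\lambda_k$ and $\lambda_{k+1}$, and define
\begin{multline*}
\Delta=b_k(\lambda_k,\lambda_{k+1})-b_k(\lambda_k,\nu)\\
-b_k(\mu,\lambda_{k+1})+b_k(\mu,\nu).
\end{multline*}
Then $\E\chi_r(\Delta)=\tr[(K_k^rK_k^{r\dagger})^2]\ge\|K_k^r\|^4$. Averaging over $r$ gives $\Pr(\Delta=0)\ge1-\epsilon$. Fix values of $\mu,\nu$ for which this still holds, and set
\begin{align*}
L&=\textstyle\sum_{j<k}b_j+b_k(\lambda_k,\nu),\\
R&=\textstyle b_k(\mu,\lambda_{k+1})-b_k(\mu,\nu)+\sum_{j>k}b_j.
\end{align*}
Here $L$ depends on $\lambda_1,\dots,\lambda_k$, while $R$ depends on the remaining sources, and $\Pr(S\ne L+R)\le\epsilon$.

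The second step is to build a state from each half. Let $u_r=\E[h_r\chi_r(L)]$, $u'_r=\E[h'_r\chi_r(R)]$ and $\alpha_r(\psi)=\E[a_\psi\chi_r(L)]$. Independence of the two halves and \eqref{fourier} give
\begin{gather}
|u_ru'_r-t_r|\le2\epsilon,\label{est1}\\
\big|\alpha_r(\psi)u'_r-t_r\av{\psi|W_r^\dagger|\psi}/d\big|\le2\epsilon.\label{est2}
\end{gather}
In particular, $|u_r|$ and $|u'_r|$ are both at least $|u_ru'_r|\ge|t_r|/2$. Define
\begin{equation*}
Q=\frac1d\sum_r\frac{t_r}{u'_r}W_r^\dagger,\qquad Q'=\frac1d\sum_r\frac{t_r}{u_r}\overline W_r^{\,\dagger}.
\end{equation*}
Both have unit trace. They are Hermitian, because the terms $r$ and $-r$ are adjoint to each other. Now
\begin{equation*}
\sum_r\alpha_r(\psi)=d^2\Pr(a_\psi=1,\,L=0)\ge0.
\end{equation*}
Divide \eqref{est2} by $|u'_r|$ and sum over $r$, noting that the term $r=0$ has no error. For all $\psi\in\Psi$ we obtain
\begin{equation*}
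\av{\psi|Q|\psi}\ge-\eta,\qquad\eta=4(d^2-1)\epsilon/t_*,
\end{equation*}
and the same holds for $Q'$. Also, by \eqref{est1},
\begin{equation}
\label{est3}
\big|\tr(QW_r)\tr(Q'\overline W_r)-t_r\big|=\Big|\frac{t_r^2}{u_ru'_r}-t_r\Big|\le4\epsilon.
\end{equation}

Let $\Psi$ increase to a dense set. The ratios $t_r/u_r$ and $t_r/u'_r$ are bounded by $2$ in modulus, so $(Q,Q')$ converges along a subsequence. The limit satisfies \eqref{est3} and $Q,Q'\ge-\eta\id$. Thus $\tau=(Q+\eta\id)/(1+d\eta)$ and the analogous $\tau'$ are states. Their twirled product obeys $|t_r-t'_r|\le4\epsilon+2d\eta\le8d^3\epsilon/t_*$, which is \eqref{rate}.

\medskip
{\bf Isotropic states}: Every state satisfies $\sum_{r\ne0}|\tr(\tau W_r)|^2=d\tr\tau^2-1\le d-1$. By Cauchy--Schwarz, a twirled product therefore has
\begin{equation}
\label{purity}
\sum_{r\ne0}|t_r|\le d-1.
\end{equation}
Equality requires $\tau$ to be pure, with $|\tr(\tau W_r)|^2=|t_r|$. At $V=1/(d+1)$ equality holds, and this condition is the definition of a SIC fiducial state. Conversely, a fiducial $\tau$ and $\tau'=\overline\tau$ satisfy \eqref{twirled} at $V=1/(d+1)$, a decomposition known from Ref.~\cite{Pandey}. Adding white noise to $\tau$ gives all smaller $V$. If no fiducial exists, compactness implies that the largest $V$ giving a twirled product is strictly below $1/(d+1)$. By Result 4, so is the limiting threshold.

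\medskip
{\bf A separable qutrit example}: For $d=3$, the non-zero elements of $G$ form four pairs $\pm r^{(j)}$. Let $\tau_j$ be a pure eigenstate of $W_{r^{(j)}}$. The twirl of $\tau_j\otimes\overline\tau_j$ has $t_r=1$ on pair $j$ and $t_r=0$ on the other three. Mix these four states with weights $w=(0.49,0.49,0.01,0.01)$. The resulting $\varrho$ is separable and has $t_{\pm r^{(j)}}=w_j>0$. A chain of any length delivers it if, for instance, one source emits $\varrho$ and the others are noiseless.

Suppose that $\varrho$ were a twirled product. It saturates \eqref{purity}, so $\tau=\frac13\sum_rc_rW_r$ would be pure, with $c_0=1$ and $|c_{\pm r^{(j)}}|=\sqrt{w_j}$. Compare the coefficients of $W_r$, for $r=r^{(1)}$, in $9\tau^2=9\tau$. The right side gives $3c_r$. On the left, the decompositions $r=0+r=r+0$ give $2c_r$, and $r=(-r)+(-r)$ gives a term of modulus $w_1$. The remaining decompositions form three unordered pairs $\{g,g'\}$, one for each choice of two indices among $j=2,3,4$. For each of them, $W_gW_{g'}+W_{g'}W_g$ is $W_r$ times a number of modulus $|1+e^{2\pi i/3}|=1$. Therefore
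\begin{equation*}
\sqrt{w_1}\le w_1+\sqrt{w_2w_3}+\sqrt{w_2w_4}+\sqrt{w_3w_4}.
\end{equation*}
This reads $0.7\le0.64$, a contradiction. By Result 4, every sufficiently long chain that delivers this separable state is non-local.

\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Designolle} S. Designolle, G. Iommazzo, M. Besan\c{c}on, S. Knebel, P. Gel{\ss} and S. Pokutta, \textit{Improved local models and new Bell inequalities via Frank-Wolfe algorithms}, arXiv:2302.04721.
\bibitem{Zhang} Y. Zhang and E. Chitambar, Phys. Rev. Lett. \textbf{132}, 250201 (2024).
\bibitem{Renner} M. J. Renner, Phys. Rev. Lett. \textbf{132}, 250202 (2024).
\bibitem{Zukowski} M. \.Zukowski, A. Zeilinger, M. A. Horne and A. K. Ekert, Phys. Rev. Lett. \textbf{71}, 4287 (1993).
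\bibitem{BGP} C. Branciard, N. Gisin and S. Pironio, Phys. Rev. Lett. \textbf{104}, 170401 (2010).
\bibitem{BRGP} C. Branciard, D. Rosset, N. Gisin and S. Pironio, Phys. Rev. A \textbf{85}, 032119 (2012).
\bibitem{Carvacho} G. Carvacho, F. Andreoli, L. Santodonato, M. Bentivegna, R. Chaves and F. Sciarrino, \textit{Experimental non-locality in a quantum network}, arXiv:1610.03327.
\bibitem{Saunders} D. J. Saunders, A. J. Bennet, C. Branciard and G. J. Pryde, \textit{Experimental demonstration of non-bilocal quantum correlations}, arXiv:1610.08514.
\bibitem{Mukherjee} K. Mukherjee, B. Paul and D. Sarkar, \textit{Correlations in $n$-local scenario}, arXiv:1411.4188.
\bibitem{Kundu} A. Kundu, M. K. Molla, I. Chattopadhyay and D. Sarkar, \textit{Maximal qubit violation of $n$-local inequalities in quantum network}, arXiv:2011.03513.
\bibitem{Review} A. Tavakoli, A. Pozas-Kerstjens, M.-X. Luo and M.-O. Renou, \textit{Bell nonlocality in networks}, arXiv:2104.10700.
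\bibitem{Kumar} R. Kumar and A. K. Pan, \textit{Generalized $n$-locality inequalities in linear-chain network for arbitrary inputs scenario and their quantum violations}, arXiv:2212.14326.
\bibitem{Michalski} P. Michalski, A. Konderak and R. Augusiak, \textit{General construction of nonlinear Bell inequalities for tripartite quantum networks beyond qubits}, arXiv:2607.09933.
\bibitem{Jones} B. D. M. Jones, I. \v{S}upi\'c, R. Uola, N. Brunner and P. Skrzypczyk, Phys. Rev. Lett. \textbf{127}, 170405 (2021).
\bibitem{Sarkar} S. Sarkar, Quantum \textbf{8}, 1419 (2024); arXiv:2608.27582.
\bibitem{Rosset} D. Rosset, C. Branciard, T. J. Barnea, G. P\"utz, N. Brunner and N. Gisin, Phys. Rev. Lett. \textbf{116}, 010403 (2016).
\bibitem{Horodecki} R. Horodecki and M. Horodecki, Phys. Rev. A \textbf{54}, 1838 (1996).
\bibitem{Elegant} N. Gisin, \textit{Bell inequalities: many questions, a few answers}, arXiv:quant-ph/0702021.
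\bibitem{Star} A. Tavakoli, M.-O. Renou, N. Gisin and N. Brunner, New J. Phys. \textbf{19}, 073003 (2017).
\bibitem{GisinMei} N. Gisin, Q. Mei, A. Tavakoli, M.-O. Renou and N. Brunner, Phys. Rev. A \textbf{96}, 020304(R) (2017).
\bibitem{Acin} A. Ac\'in, S. Pironio, T. V\'ertesi and P. Wittek, Phys. Rev. A \textbf{93}, 040102(R) (2016).
\bibitem{Renes} J. M. Renes, R. Blume-Kohout, A. J. Scott and C. M. Caves, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{Varadarajan} B. Varadarajan, \textit{Exact Weyl-Heisenberg SICs from ghost-guided algebraic reconstruction}, arXiv:2612.04533.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, J. Comput. Syst. Sci. \textbf{47}, 549 (1993).
\bibitem{Pandey} S. K. Pandey, V. I. Paulsen, J. Prakash and M. Rahaman, J. Math. Phys. \textbf{61}, 042203 (2020).
\end{thebibliography}

\end{document}
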